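\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A three-term recurrence and a theorem of Kanade--Lovejoy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33D15}

\begin{abstract}
We give a short proof of the theorem of Kanade and Lovejoy that extends an identity of Chern, Li, Stanton, Xue, and Yee to Bailey pairs. The Bailey lattice and all changes of parameter are replaced by one identity between quadratic polynomials. The false theta and dilated theorems of Kanade and Lovejoy follow by the same method.
\end{abstract}

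\maketitle

\section{Introduction}

Throughout, $0<|q|<1$, and we write
\[
(x)_n=(x;q)_n=\prod_{j=0}^{n-1}(1-xq^j),\qquad
(x_1,\dots,x_r)_n=(x_1)_n\cdots(x_r)_n,\qquad
\qb{n}{j}=\frac{(q)_n}{(q)_j(q)_{n-j}}.
\]
We put $1/(q)_n=0$ for $n<0$, so that
\begin{equation}\label{eq:step}
\frac1{(q)_{n-1}}=\frac{1-q^n}{(q)_n}\qquad\text{for every } n\in\ZZ.
\end{equation}
The following identity was found by Chern, Li, Stanton, Xue, and Yee \cite{CLSXY} in counting the simple modules of certain Ariki--Koike algebras.

\begin{Theorem}[\cite{CLSXY}]\label{thm:CLSXY}
For integers $0\le a<m$,
\[
\sum_{n_1,\dots,n_m\ge0}\frac{q^{\binom{n_1+1}2+\dots+\binom{n_m+1}2}}{(q)_{n_m}}
\prod_{i=1}^{m-1}\qb{n_{i+1}+\delta_{a,i}}{n_i}
=\frac{(q^{a+1},q^{m+1-a},q^{m+2};q^{m+2})_\infty}{(q)_\infty(q;q^2)_\infty}.
\]
\end{Theorem}

Kanade and Lovejoy \cite{KL} showed that this is one case of a theorem about Bailey pairs (the definition is in Section~\ref{sec:bailey}). That theorem is our main subject. In it and in its two companions below, the series are understood to converge absolutely; see Remark~\ref{rem:conv}.

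\begin{Theorem}[{\cite[Theorem 1.2]{KL}}]\label{thm:main}
Let $(f_k)_{k\in\ZZ}$ satisfy
\begin{equation}\label{eq:f}
f_{-k-1}=-q^{2k+1}f_k,
\end{equation}
and let $(\alpha_n,\beta_n)$ be a Bailey pair relative to $q$ with $\alpha_n=\frac{1-q^{2n+1}}{1-q}f_n$. Put $u(n)=(q^2;q^2)_n\beta_n$. Then, for $m\ge1$ and $0\le a\le m$,
\begin{equation}\label{eq:main}
\sum_{n_1,\dots,n_m\ge0}\frac{q^{\binom{n_1+1}2+\dots+\binom{n_m+1}2}}{(q)_{n_m}}\,u(n_1+\delta_{a,0})
\prod_{i=1}^{m-1}\qb{n_{i+1}+\delta_{a,i}}{n_i}
=\frac{(-q)_\infty}{(q)_\infty}\sum_{k\in\ZZ}q^{m\binom k2+ak}f_k .
\end{equation}
\end{Theorem}

The difficulty lies in the shift $\delta_{a,i}$. To produce it, Kanade and Lovejoy leave the Bailey chain relative to $q$ and pass to pairs relative to $q^2$ by a lemma of Lovejoy \cite[Lemma 3.4]{Lo}, which is itself deduced from three other lemmas and Bailey inversion. They apply a second case of the Bailey lemma there, and return through the Bailey lattice of Agarwal, Andrews, and Bressoud \cite{AAB}. The cases $a=0$, $0<a<m$, and $a=m$ are treated separately. More recently, Dousse and Jang \cite{DJ} obtained Theorem~\ref{thm:CLSXY} by subtracting two instances of an Andrews--Gordon type identity with parity restrictions, which they prove by particle motion. Their argument does not concern general Bailey pairs.

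We show that the shift needs no machinery: \emph{replacing $u(n)$ by $u(n+1)$ just replaces $f_k$ by $f_{k+1}$} in the bilateral form of the Bailey pair relation. The reason is the identity
\begin{equation}\label{eq:quad}
(1-t)(1-tqx^2)=(1-tx)(1-tqx)-t(1-x)(1-qx),
\end{equation}
in which the terms linear in $x$ cancel. The only other ingredient is the $q$-Chu--Vandermonde sum, whose short proof we include. The resulting proof of Theorem~\ref{thm:main} quotes no $q$-series identity and treats all $a$ at once. It also supplies the Bailey pair needed for Theorem~\ref{thm:CLSXY}.

The method gives the other two general theorems of \cite{KL} as well. The first involves false theta functions. Let $\sgn(k)=1$ for $k\ge0$ and $\sgn(k)=-1$ for $k<0$.

\begin{Theorem}[{\cite[Theorem 1.3]{KL}}]\label{thm:false}
Under the hypotheses of Theorem~\ref{thm:main},
\begin{multline}\label{eq:false}
\sum_{n_1,\dots,n_m\ge0}\frac{(-1)^{n_m}q^{\binom{n_1+1}2+\dots+\binom{n_m+1}2}}{(-q)_{n_m}}\,u(n_1+\delta_{a,0})
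\prod_{i=1}^{m-1}\qb{n_{i+1}+\delta_{a,i}}{n_i}\\
=\begin{cases}
\sum_{k\in\ZZ}\sgn(-k)(-1)^kq^{m\binom k2+ak}f_k&\text{if }a<m,\\[1mm]
\sum_{k\in\ZZ}\sgn(k)(-1)^kq^{m\binom{k+1}2}f_k&\text{if }a=m.
\end{cases}
\end{multline}
\end{Theorem}

The second evaluates differences of dilated sums.

\begin{Theorem}[{\cite[Theorem 1.6]{KL}}]\label{thm:dilated}
Let $(g_k)_{k\in\ZZ}$ satisfy $g_0=1$ and $g_{-k}=q^kg_k$, and let $(\alpha_n,\beta_n)$ be a Bailey pair relative to $1$ with $\alpha_0=1$ and $\alpha_n=(1+q^n)g_n$ for $n\ge1$. Put $w(n)=(q,-q^{1/2})_n\beta_n$ and
\[
G_{m,a}=\sum_{n_1,\dots,n_m\ge0}\frac{q^{(n_1^2+\dots+n_m^2)/2}}{(q)_{n_m}}\,w(n_1+\delta_{a,0})
\prod_{i=1}^{m-1}\qb{n_{i+1}+\delta_{a,i}}{n_i}.
\]
Then, for $1\le a\le m$,
\[
G_{m,a}-G_{m,a-1}=-q^{(a-1)/2}\frac{(-q^{1/2})_\infty}{(q)_\infty}\sum_{k\in\ZZ}q^{mk^2/2+(a-1)k}g_{k+1}.
\]
\end{Theorem}

Section~\ref{sec:bailey} contains the classical material, with proofs. Theorems~\ref{thm:main} and~\ref{thm:CLSXY} are proved in Section~\ref{sec:main}. Sections~\ref{sec:false} and~\ref{sec:dilated}, which are not needed for the main theorem, treat the two companions. Section~\ref{sec:end} relates our argument to that of \cite{KL}.

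\section{Bailey pairs}\label{sec:bailey}

Two sequences form a Bailey pair relative to $x$ \cite{An} if
\[
\beta_n=\sum_{k=0}^n\frac{\alpha_k}{(q)_{n-k}(xq)_{n+k}}\qquad(n\ge0).
\]
For $x=q$ we use the bilateral form of this relation, as in Paule \cite{Pa} and Guo, Jouhet, and Zeng \cite[Section 2]{GJZ}. For $k\in\ZZ$, define a sequence $K_k$ by
\[
K_k(n)=\frac{(q^2;q^2)_n}{(q)_{n-k}(q)_{n+k+1}}\qquad(n\ge0).
\]
Then $K_k=K_{-k-1}$, and $K_k(n)=0$ unless $-n-1\le k\le n$. In particular, any linear combination of the $K_k$ is a finite sum at each $n$. In Theorem~\ref{thm:main}, the Bailey pair relation reads
\begin{equation}\label{eq:u}
u=\sum_{k\ge0}(1-q^{2k+1})f_kK_k=\sum_{k\in\ZZ}f_kK_k,
\end{equation}
where the second equality holds for every $f$ satisfying \eqref{eq:f}.

The multisums are built from two linear operators on sequences,
\[
(Sv)(n)=v(n+1),\qquad (T_cv)(n)=\sum_{j=0}^n\qb nj c^jq^{\binom j2}v(j).
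\]
Indeed, writing out the definitions gives, for $0\le a\le m$,
\begin{equation}\label{eq:word}
(T_c^{m-a}S\,T_c^av)(n_{m+1})=\sum_{n_1,\dots,n_m\ge0}v(n_1+\delta_{a,0})
\prod_{i=1}^mc^{n_i}q^{\binom{n_i}2}\qb{n_{i+1}+\delta_{a,i}}{n_i}.
\end{equation}
The next lemma is a limiting case of the Bailey lemma \cite{An}, stated as a diagonalization in the spirit of \cite{AAB}. Theorem~\ref{thm:main} requires only $c=q$.

\begin{Lemma}\label{lem:eigen}
Let $0<|c|<1$ and $k\ge0$. The sequence $v(n)=\dfrac{(q,-c)_n}{(q)_{n-k}(c^2)_{n+k}}$ satisfies $T_cv=c^kq^{\binom k2}v$.
\end{Lemma}

\begin{proof}
The $q$-Chu--Vandermonde sum \cite[(II.7)]{GR} can be written
\[
V_N(x,y):=\sum_{r=0}^N\qb Nr x^rq^{\binom r2}\frac{(-y)_r}{(xy)_r}=\frac{(-x)_N}{(xy)_N}.
\]
It follows by induction from $V_0=1$, since $\qb{N+1}r=\qb Nr+q^{N+1-r}\qb N{r-1}$ gives
\[
V_{N+1}(x,y)=V_N(x,y)+\frac{xq^N(1+y)}{1-xy}V_N(x,yq)=\frac{(-x)_N}{(xy)_{N+1}}(1+xq^N).
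\]
Now $v(n)$ and $(T_cv)(n)$ both vanish for $n<k$. For $n\ge k$, put $j=k+r$ in the definition of $T_c$ to get
\[
(T_cv)(n)=c^kq^{\binom k2}\frac{(q)_n(-c)_k}{(q)_{n-k}(c^2)_{2k}}\,V_{n-k}(cq^k,cq^k)=c^kq^{\binom k2}v(n).\qedhere
\]
\end{proof}

Write $T=T_q$. For $c=q$ the sequence in the lemma is $(1-q)K_k$, so
\begin{equation}\label{eq:T}
TK_k=q^{\binom{k+1}2}K_k .
\end{equation}
This holds for all $k\in\ZZ$, because both sides are unchanged by $k\mapsto-k-1$.

\section{Proof of Theorem \ref{thm:main} and an application}\label{sec:main}

The key lemma describes the action of $S$.

\begin{Lemma}\label{lem:shift}
If $f$ satisfies \eqref{eq:f}, then
\[
S\sum_{k\in\ZZ}f_kK_k=\sum_{k\in\ZZ}f_kK_{k-1}.
\]
\end{Lemma}

\begin{proof}
With $t=q^{2k+1}$ and $x=q^{n-k}$, identity \eqref{eq:quad} becomes
\[
(1-q^{2k+1})(1-q^{2n+2})=(1-q^{n+k+1})(1-q^{n+k+2})-q^{2k+1}(1-q^{n-k})(1-q^{n-k+1}).
\]
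Multiplying by $(q^2;q^2)_n/\bigl((q)_{n-k+1}(q)_{n+k+2}\bigr)$ and using \eqref{eq:step}, we get the three-term recurrence
\begin{equation}\label{eq:three}
(1-q^{2k+1})K_k(n+1)=K_{k-1}(n)-q^{2k+1}K_{k+1}(n).
\end{equation}
Multiply by $f_k$ and sum over $k\ge0$. By \eqref{eq:u}, \eqref{eq:f}, and $K_{k+1}=K_{-k-2}$, the result is
\[
S\sum_{k\in\ZZ}f_kK_k=\sum_{k\ge0}\bigl(f_kK_{k-1}+f_{-k-1}K_{-k-2}\bigr)=\sum_{k\in\ZZ}f_kK_{k-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:u} and \eqref{eq:T}, we have $T^au=\sum_{k\in\ZZ}q^{a\binom{k+1}2}f_kK_k$. The coefficients $q^{a\binom{k+1}2}f_k$ still satisfy \eqref{eq:f}. So Lemma~\ref{lem:shift}, followed by \eqref{eq:T}, gives
\begin{equation}\label{eq:finite}
T^{m-a}S\,T^au=T^{m-a}\sum_{k\in\ZZ}q^{a\binom{k+1}2}f_kK_{k-1}=\sum_{k\in\ZZ}q^{m\binom k2+ak}f_kK_{k-1}.
\end{equation}
Evaluate this at $N$, write the left side as in \eqref{eq:word}, and let $N\to\infty$. The only factors that depend on $N$ are
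\[
\qb{N+\delta_{a,m}}{n_m}\longrightarrow\frac1{(q)_{n_m}}
\qquad\text{and}\qquad
K_{k-1}(N)\longrightarrow\frac{(-q)_\infty}{(q)_\infty}.
\]
Since $|(\pm q)_n|$ is bounded away from $0$ and $\infty$ for $n\ge0$, dominated convergence applies and yields \eqref{eq:main}.
\end{proof}

For Theorem~\ref{thm:CLSXY}, Kanade and Lovejoy take a Bailey pair from Slater's list. Here that pair comes from Lemma~\ref{lem:shift}.

\begin{proof}[Proof of Theorem \ref{thm:CLSXY}]
The sequence $f_k=(-1)^kq^{k^2}$ satisfies \eqref{eq:f}. Define $u$ by \eqref{eq:u}. As $f_k=f_{-k}$ and $K_{k-1}=K_{-k}$, Lemma~\ref{lem:shift} says that $Su=u$. Hence $u(n)=u(0)=(f_0+f_{-1})/(1-q)=1$ for all $n$. Now apply \eqref{eq:main}. We have $(-q)_\infty=1/(q;q^2)_\infty$, and the sum on the right is evaluated by Jacobi's triple product \cite[(II.28)]{GR},
\[
\sum_{k\in\ZZ}(-z)^kQ^{\binom k2}=(z,Q/z,Q;Q)_\infty,
\]
with $z=q^{a+1}$ and $Q=q^{m+2}$.
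\end{proof}

\begin{Remark}\label{rem:conv}
The convergence conditions are left implicit in \cite{KL}. Identity \eqref{eq:finite} needs none, and for \eqref{eq:main} it is enough that the right side converge absolutely. To see this, note that the $q$-binomial coefficients and the $K_k(n)$ are uniformly bounded, and insert the first sum of \eqref{eq:u} into the multisum. A nonzero term containing $f_k$ has $n_1,\dots,n_a\ge k$ and $n_{a+1},\dots,n_m\ge k-1$. The absolute values of these terms therefore add up to $O\bigl(|q^{a\binom{k+1}2+(m-a)\binom k2}f_k|\bigr)$, uniformly in $k\ge0$. The same reasoning applies to Theorems~\ref{thm:false} and~\ref{thm:dilated}. With orders in $q$ in place of absolute values, the proofs also cover formal series.
\end{Remark}

\section{Proof of Theorem \ref{thm:false}}\label{sec:false}

Only the outermost summation changes, so no further lemma is required.

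\begin{proof}[Proof of Theorem \ref{thm:false}]
Set
\[
\Lambda(v)=\sum_{j\ge0}\frac{(-1)^jq^{\binom{j+1}2}}{(-q)_j}v(j).
\]
For $c=-q$, the sequence in Lemma~\ref{lem:eigen} is $(1-q)K_k(n)(q)_n/(-q)_n$, which tends to $1-q$. Letting $n\to\infty$ in that lemma gives
\[
\Lambda(K_k)=\sgn(k)(-1)^kq^{\binom{k+1}2}
\]
for $k\ge0$, and then for all $k$ by $K_k=K_{-k-1}$. In particular, $\Lambda(K_{k-1})=\Lambda(K_{-k})=\sgn(-k)(-1)^kq^{\binom k2}$.

The left side of \eqref{eq:false} is $\Lambda(T^{m-1-a}S\,T^au)$ if $a<m$, and $\Lambda(T^{m-1}u)$ if $a=m$. By \eqref{eq:finite}, whose proof includes $m=0$, and by \eqref{eq:T},
\[
T^{m-1-a}S\,T^au=\sum_{k\in\ZZ}q^{(m-1)\binom k2+ak}f_kK_{k-1},\qquad
T^{m-1}u=\sum_{k\in\ZZ}q^{(m-1)\binom{k+1}2}f_kK_k .
\]
Applying $\Lambda$ term by term gives the right side of \eqref{eq:false}. The double series converge absolutely, because $\sum_{j\ge0}|q^{\binom{j+1}2}K_k(j)|=O\bigl(|q|^{\binom{k+1}2}\bigr)$ uniformly in $k\in\ZZ$.
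\end{proof}

\section{Proof of Theorem \ref{thm:dilated}}\label{sec:dilated}

Put $p=q^{1/2}$ and $U=T_p$, and for $k\in\ZZ$ let
\[
H_k(n)=H_{-k}(n)=\frac{(q,-p)_n}{(q)_{n-k}(q)_{n+k}}.
\]
Lemma~\ref{lem:eigen} gives $UH_k=p^{k^2}H_k$. The analogue of \eqref{eq:three} now has a middle term, which we remove by taking a commutator.

\begin{Lemma}\label{lem:comm}
If $g_{-k}=q^kg_k$ for all $k\in\ZZ$, then
\[
(SU-US)\sum_{k\in\ZZ}g_kH_k=-\sum_{k\in\ZZ}p^{k^2}g_{k+1}H_k .
\]
\end{Lemma}

\begin{proof}
For an indeterminate $t$, let $A=1/(1-t/p)$, $C=t/(1-1/(tp))$, and $B=1+t-A-C$. Then
\[
(1+t)(1-y)\Bigl(1+\frac yp\Bigr)
=A\Bigl(1-\frac{yt}q\Bigr)(1-yt)+B\Bigl(1-\frac yt\Bigr)(1-yt)+C\Bigl(1-\frac y{qt}\Bigr)\Bigl(1-\frac yt\Bigr),
\]
since both sides are quadratic in $y$ and agree at $y=0$, $t$, and $1/t$. Take $t=q^k$ and $y=q^{n+1}$, and multiply by $(q,-p)_n/\bigl((q)_{n+1-k}(q)_{n+1+k}\bigr)$. This gives
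\[
(1+q^k)SH_k=\frac{H_{k-1}}{1-p^{2k-1}}+BH_k+\frac{q^kH_{k+1}}{1-p^{-2k-1}},
\]
and therefore
\[
(SU-US)H_k=(p^{k^2}-U)SH_k=-\frac{p^{(k-1)^2}H_{k-1}}{1+q^k}-\frac{p^{(k+1)^2}H_{k+1}}{1+q^{-k}}.
\]
Multiply by $g_k$, sum over $k\in\ZZ$, and replace $k$ by $-k$ in the second term. As $g_k+g_{-k}=(1+q^k)g_k$, the total is $-\sum_{k\in\ZZ}p^{(k-1)^2}g_kH_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dilated}]
The Bailey pair relation says that $w=\sum_{k\in\ZZ}g_kH_k$. The coefficients $p^{(a-1)k^2}g_k$ of $U^{a-1}w$ satisfy the hypothesis of Lemma~\ref{lem:comm}, so
\[
U^{m-a}(SU-US)U^{a-1}w=-\sum_{k\in\ZZ}p^{(m-a+1)k^2+(a-1)(k+1)^2}g_{k+1}H_k .
\]
The power of $p$ here equals $q^{mk^2/2+(a-1)k+(a-1)/2}$. Evaluate at $N$ and let $N\to\infty$, using dominated convergence as before. The left side tends to $G_{m,a}-G_{m,a-1}$ by \eqref{eq:word}, and $H_k(N)$ tends to $(-p)_\infty/(q)_\infty$.
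\end{proof}

\section{Concluding remarks}\label{sec:end}

In the usual language, Lemma~\ref{lem:shift} says that if $(\alpha_n,\beta_n)$ is as in Theorem~\ref{thm:main}, then
\[
\alpha_n'=\frac{f_{n+1}-q^{2n-1}f_{n-1}}{1-q},\qquad \beta_n'=(1-q^{2n+2})\beta_{n+1}
\]
is again a Bailey pair relative to $q$. The idea of placing a shift between two runs of the Bailey chain is taken from \cite{Lo,KL}, and our $T^a$ and $T^{m-a}$ correspond to those runs. Steps 2--4 in the proof of \cite[Lemma 3.1]{KL} compute the composite $TS$ by way of pairs relative to $q^2$. Since $T$ is invertible, the pair above is implicit in that computation. What we have added is the observation that $S$ can be treated by itself, without changing the parameter, and that its action is then just \eqref{eq:quad}.

Separating $S$ from the summation that follows it also removes the need for \cite[Lemmas 4.1--4.3]{KL}, which serve there to handle the case $a=m-1$ of Theorem~\ref{thm:false}. Finally, it accounts for the different shapes of Theorems~\ref{thm:main} and~\ref{thm:dilated}. The recurrence \eqref{eq:three} has no middle term, and each multisum is evaluated on its own. The recurrence for $H_k$ has one, and it cancels in the difference of two consecutive multisums.

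\end{document}
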